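\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,times,hyperref}

\newcommand{\w}{\omega}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\Denz}{\mathrm{Den}_0}
\newcommand{\Ram}{\mathcal{R}\mathrm{am}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\rstr}{\mathord{\upharpoonright}}
\newcommand{\lk}{\leq_{\mathrm{K}}}
\newcommand{\glt}{\leq_{\mathrm{LT}}^{\mathsf{o}}}
\newcommand{\sglt}{<_{\mathrm{LT}}^{\mathsf{o}}}
\newcommand{\clt}{\leq_{\mathrm{LT}}}
\newcommand{\sclt}{<_{\mathrm{LT}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
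\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{problem}{Problem}

\begin{document}

\title{The Gamified Kat\v{e}tov Order is Classical on P-ideals (and therefore not linear)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kihara and Ng recently proved that their Gamified Kat\v{e}tov order contains a
copy of $\Pw/\Fin$. We give a short, self-contained proof. The new observation
is that a P-ideal lies below another ideal in the gamified order only if it
already does so in the classical Kat\v{e}tov order. This removes trees from the
problem, and what remains is a pigeonhole argument. Our copy of $\Pw/\Fin$
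consists of proper summable ideals. It lies between the ideal of finite sets and
the density zero ideal even in the Lawvere--Tierney order of the Effective
Topos, which answers a question of Kihara and Ng.
\end{abstract}

\maketitle

The Lawvere--Tierney order ($\clt$) compares the subtoposes of Hyland's
Effective Topos \cite{Hyl82}. To study its combinatorial side, Kihara and Ng
\cite{KN26a} introduced the \emph{Gamified Kat\v{e}tov order} ($\glt$), in which
a reduction may put several successive queries to a filter, where a Kat\v{e}tov
reduction ($\lk$) puts only one. The extra queries have real power: for example,
they make $\Fin\otimes\Fin$ equivalent to $\Fin$. One therefore cannot take for
granted that a classical separation survives in the gamified setting.

A case in point is the embedding of $\Pw/\Fin$ into the Kat\v{e}tov order on
summable ideals, due to Guzm\'an-Gonz\'alez and Meza-Alc\'antara \cite{GM16},
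and also to Mro\.zek \cite{Mro16}. In a second paper, Kihara and Ng showed that
this embedding does survive \cite[Theorem~A]{KN26b}. Our purpose is to give a
simpler proof of their theorem.

\begin{maintheorem}[Theorem~\ref{thm:embed}]\label{mthm:embed}
The partial order $(\Pw/\Fin,\subseteq^*)$ embeds into the summable ideals under
$\glt$. Hence $\glt$ has chains of length $\mathfrak b$ and antichains of size
$\mathfrak c$.
\end{maintheorem}

The proof in \cite{KN26b} labels the tree of a hypothetical reduction, and uses
two lemmas from \cite{KN26a} to locate its ``critical'' nodes. It then
three-colours the successors of each critical node, analyses the three cases,
and diagonalises over all critical nodes at once. We replace this apparatus by a
single general fact, proved by a short descent.

\begin{maintheorem}[Theorem~\ref{thm:transfer}]\label{mthm:transfer}
If $\I$ is a P-ideal and $\J$ is any ideal, then
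$$\I\glt\J\iff\I\lk\J .$$
\end{maintheorem}

Summable ideals are P-ideals, so Theorem~\ref{mthm:embed} now follows from the
classical embedding. We prove that too, with parameters that keep the counting
short. The complete proof of Theorem~\ref{mthm:embed} occupies
Sections~\ref{sec:sep} and~\ref{sec:embed}, and it quotes no outside result.
Sections~\ref{sec:other} and~\ref{sec:comp} collect by-products, including
answers to two questions of Kihara and Ng.

\smallskip

Some remarks on provenance are in order.
\begin{itemize}
\item Section~\ref{sec:embed} adapts the construction of \cite{GM16}. The idea
of using two weights on each of a sequence of rapidly growing intervals comes
from there. Splitting the values of a map into those below and those beyond the
current interval is likewise not new; it is also used in \cite{KN26b}.
\item I have not seen Theorem~\ref{mthm:transfer} stated before, but its proof
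has precedents. The descent does the job of the search for a critical node in
\cite[\S5]{KN26a}. The way the P-ideal property enters is familiar from the
proof that a P-point is not an accumulation point of countably many other free
ultrafilters. The closest earlier result I recall is Fla\v{s}kov\'a's, that
$\I$-ultrafilters are closed under sums when $\I$ is a P-ideal; see
\cite{Fla06,Fla07}.
\end{itemize}

\tableofcontents

\section{Conventions and Preliminaries}

\subsection{Notation and Conventions}

\begin{convention}[Ideals]
All ideals are proper ideals on $\w$ containing $\Fin$, the family of finite
sets. The dual filter of $\J$ is $\J^*$. Thus a set lies outside $\J$ exactly
when it meets every member of $\J^*$. We write $A\subseteq^*B$ if $A\setminus B$
is finite. An ideal $\I$ is a \emph{P-ideal} if, for any countably many
$C_x\in\I$, some $C\in\I$ satisfies $C_x\subseteq^*C$ for all $x$.
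\end{convention}

\begin{convention}[Trees]
A \emph{tree} is a non-empty set $T\subseteq{}^{<\w}\w$ closed under prefixes,
and $[T]$ is its set of infinite paths. We call $T$ \emph{$\J^*$-branching} if
$\{x\mid\sigma\fr x\in T\}\in\J^*$ for every $\sigma\in T$. Such a tree has no
leaves, so $[T]\neq\emptyset$.
\end{convention}

\begin{convention}[Partial Continuous Functions]
A partial function $\Phi$ from ${}^\w\w$ to $\w$ is \emph{continuous} if each
$p\in\dom(\Phi)$ has a prefix on whose extensions $\Phi$ is defined and
constant. For a finite string $\sigma$, put
$$\Phi_\sigma(p):=\Phi(\sigma\fr p).$$
This is again a partial continuous function. We identify $x\in\w$ with a string
of length one, so that $(\Phi_\sigma)_x=\Phi_{\sigma\fr x}$.
\end{convention}

\subsection{The Gamified Kat\v{e}tov order}
Recall that $\I\lk\J$ if some $f\colon\w\to\w$ satisfies $f^{-1}[E]\in\J$ for
all $E\in\I$. The next definition is that of Kihara and Ng, phrased for ideals
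rather than for their dual filters.

\begin{definition}\label{def:order}
Fix ideals $\I$ and $\J$. A partial continuous function $\Phi$ \emph{avoids} a
set $C\subseteq\w$ if there is a $\J^*$-branching tree $T$ such that
$$p\in\dom(\Phi)\quad\text{and}\quad\Phi(p)\notin C\qquad\text{for all }p\in[T].$$
We then say that $\Phi$ avoids $C$ \emph{along} $T$. Call $\Phi$ a
\emph{witness} if it avoids every $C\in\I$, and write $\I\glt\J$ if a witness
exists.
\end{definition}

\subsection{A Separation Lemma}\label{sec:sep}
Keep $\I$ and $\J$ fixed. We need two immediate properties of avoidance.

\begin{observation}\label{obs:avoid}\hfill
\begin{enumerate}[label=(\roman*)]
\item If $\Phi$ avoids $C$ and $C'$, then it avoids every subset of $C\cup C'$.
\item If $\Phi$ avoids $C$, then $\{x\mid\Phi_x\text{ avoids }C\}\in\J^*$.
\end{enumerate}
\end{observation}

\begin{proof}
For (i), the intersection of two $\J^*$-branching trees is $\J^*$-branching. For
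(ii), if $\Phi$ avoids $C$ along $T$ and $x\in T$, then $\Phi_x$ avoids $C$
along $\{\sigma\mid x\fr\sigma\in T\}$.
\end{proof}

The following lemma is the heart of the paper. It says that, in the absence of a
Kat\v{e}tov reduction, a witness can often dispense with its first query.

\begin{lemma}\label{lem:descent}
Let $\I$ be a P-ideal with $\I\not\lk\J$. If $\Phi$ is a witness, then
$$\{x\mid\Phi_x\text{ is a witness}\}\notin\J .$$
\end{lemma}

\begin{proof}
Suppose instead that $B:=\{x\mid\Phi_x\text{ is not a witness}\}$ belongs to
$\J^*$. For each $x\in B$ choose $C_x\in\I$ which $\Phi_x$ does not avoid. Take
$C\in\I$ with $C_x\subseteq^*C$ for all $x\in B$. Each $C_x$ is covered by
finitely many sets of the form $C\cup\{c\}$. So
Observation~\ref{obs:avoid}(i) gives, for each $x\in B$, a number $f(x)$ such
that
\begin{equation}\label{eq:point}
\Phi_x\text{ does not avoid }C\cup\{f(x)\}.
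\end{equation}
Put $f(x):=0$ for $x\notin B$. Since $\I\not\lk\J$, there is $E\in\I$ with
$f^{-1}[E]\notin\J$.

The witness $\Phi$ avoids $C\cup E$. By Observation~\ref{obs:avoid}(ii), the set
of $x\in B$ such that $\Phi_x$ avoids $C\cup E$ belongs to $\J^*$. It therefore
contains some $x$ with $f(x)\in E$, contradicting \eqref{eq:point}.
\end{proof}

\begin{theorem}\label{thm:transfer}
If $\I$ is a P-ideal, then $\I\glt\J$ if and only if $\I\lk\J$.
\end{theorem}

\begin{proof}
If $f$ is a Kat\v{e}tov reduction, then $p\mapsto f(p(0))$ is a witness: it
avoids $C\in\I$ along the tree of strings that do not begin with an element of
$f^{-1}[C]$.

Conversely, suppose $\Phi$ is a witness but $\I\not\lk\J$. Let $T$ be a tree
along which $\Phi$ avoids $\emptyset$, so that $[T]\subseteq\dom(\Phi)$. If
$\sigma\in T$ and $\Phi_\sigma$ is a witness, then Lemma~\ref{lem:descent},
applied to $\Phi_\sigma$, yields $\sigma\fr x\in T$ such that
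$\Phi_{\sigma\fr x}$ is a witness. Starting from the root, we obtain $p\in[T]$
such that $\Phi_{p\rstr n}$ is a witness for every $n$. But for large $n$, the
function $\Phi_{p\rstr n}$ is constant with value $\Phi(p)$. It then fails to
avoid $\{\Phi(p)\}\in\I$, a contradiction.
\end{proof}

\section{Embedding \texorpdfstring{$\Pw/\Fin$}{P(omega)/Fin}}\label{sec:embed}

For $w\colon\w\to[0,\infty)$ and $A\subseteq\w$, write
$w(A):=\sum_{m\in A}w(m)$. If $w(m)\to0$ and $w(\w)=\infty$, then
$\{A\mid w(A)<\infty\}$ is the \emph{summable ideal} with weight $w$. Two
standard properties will be used.

\begin{observation}\label{obs:summable}
Let $\I$ be a summable ideal.
\begin{enumerate}[label=(\roman*)]
\item $\I$ is a P-ideal.
\item Every sequence in $\w$ has a subsequence whose range belongs to $\I$.
\end{enumerate}
\end{observation}

\begin{proof}
For (i), given $C_0,C_1,\ldots\in\I$, delete finitely many points from each
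$C_k$ to bring its weight below $2^{-k}$, and take the union. For (ii), either
there is a constant subsequence, or the weights of the terms tend to $0$ and so
are summable along a subsequence.
\end{proof}

\begin{construction}\label{cons}
Partition $\w$ into the intervals $I_n:=[a_n,a_{n+1})$, where $a_0:=0$ and
$$|I_n|=n!\,(a_n+1).$$
For $S\subseteq\w$ and $m\in I_n$, set
$$w_S(m):=\begin{cases}1/(n+1)!&\text{if }n\in S,\\[2pt] 1/n!&\text{if }n\notin S,\end{cases}
\qquad\qquad\Sum_S:=\{A\subseteq\w\mid w_S(A)<\infty\}.$$
Then $w_S$ is non-increasing and tends to $0$. Since $a_n\geq n$, we also have
$w_S(I_n)\geq(a_n+1)/(n+1)\geq1$. So $\Sum_S$ is a summable ideal for every
$S\subseteq\w$.
\end{construction}

\begin{claim}\label{claim:pos}
If $P\subseteq^*Q$, then $\Sum_P\subseteq\Sum_Q$, and so $\Sum_P\lk\Sum_Q$.
\end{claim}

\begin{proof}
We have $w_Q(m)\leq w_P(m)$ for all but finitely many $m$.
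\end{proof}

\begin{claim}\label{claim:neg}
If $P\not\subseteq^*Q$, then $\Sum_P\not\lk\Sum_Q$.
\end{claim}

\begin{proof}
Let $f\colon\w\to\w$ be arbitrary, and consider $n\in P\setminus Q$. The map
$x\mapsto\min\{f(x),a_n\}$ takes at most $a_n+1$ values, so it is constant on
some $D_n\subseteq I_n$ of size $n!$. Thus either $f[D_n]$ is a single point, or
it consists of at most $n!$ points $\geq a_n$, each of $w_P$-weight at most
$1/(n+1)!$. In both cases, with $c_n:=\min f[D_n]$,
$$w_P\big(f[D_n]\setminus\{c_n\}\big)\leq\frac1{n+1},\qquad\text{whereas}\qquad w_Q(D_n)=1 .$$
By Observation~\ref{obs:summable}(ii), there is an infinite
$N\subseteq P\setminus Q$ with $\{c_n\mid n\in N\}\in\Sum_P$. Thinning out $N$,
we may assume $\sum_{n\in N}1/(n+1)<\infty$. Then
$E:=\bigcup_{n\in N}f[D_n]$ belongs to $\Sum_P$. But $f^{-1}[E]$ contains the
disjoint sets $D_n$ for $n\in N$, so $f^{-1}[E]\notin\Sum_Q$.
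\end{proof}

\begin{theorem}\label{thm:embed}
For all $P,Q\subseteq\w$,
$$P\subseteq^*Q\iff\Sum_P\glt\Sum_Q .$$
Hence $\Pw/\Fin$ embeds into the summable ideals under $\glt$, and this order
has chains of length $\mathfrak b$ and antichains of size $\mathfrak c$.
\end{theorem}

\begin{proof}
Claims~\ref{claim:pos} and~\ref{claim:neg} give the equivalence with $\lk$ in
place of $\glt$. Since $\Sum_P$ is a P-ideal, Theorem~\ref{thm:transfer} lets us
pass to $\glt$.

The chains and antichains are the usual ones in $\Pw/\Fin$. The branches of the
binary tree form $\mathfrak c$ pairwise $\subseteq^*$-incomparable subsets of a
countable set. By the definition of $\mathfrak b$, there are functions
$g_\alpha\colon\w\to\w$ for $\alpha<\mathfrak b$, each eventually strictly above
every earlier one. The sets $\{(n,m)\mid m<g_\alpha(n)\}$ then form a strictly
$\subseteq^*$-increasing chain.
\end{proof}

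This completes the proof of Theorem~\ref{mthm:embed}.

\section{Density and Ramsey-Like Ideals}\label{sec:other}

\subsection{The Density Zero Ideal}
Let $\Sum_{1/n}$ be the summable ideal with weight $m\mapsto1/(m+1)$. Let
$\Denz$ be the ideal of sets of asymptotic density zero, which is well known to
be a P-ideal \cite{Far00}. In \cite{KN26b}, a copy of $\Pw/\Fin$ is placed
between $\Fin$ and $\Denz$ by redefining the embedding at its two endpoints.
Construction~\ref{cons} needs no such adjustment.

\begin{theorem}\label{thm:between}
For every $S\subseteq\w$, we have
$\Fin\subseteq\Sum_S\subseteq\Sum_{1/n}\subseteq\Denz$, and
$$\Fin\sglt\Sum_S\sglt\Denz .$$
Moreover, $\Sum_{1/n}\sglt\Denz$.
\end{theorem}

\begin{proof}
From $a_5+1=2100$ and $a_{n+1}+1=(a_n+1)(n!+1)$, induction gives
$a_n+1\geq(n+1)!$ for $n\geq5$. Hence $w_S(m)\geq1/(m+1)$ for $m\geq a_5$, and
so $\Sum_S\subseteq\Sum_{1/n}$. The inclusion $\Sum_{1/n}\subseteq\Denz$ follows
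from the estimate
$$\frac{|A\cap[0,n)|}{n}\leq\frac kn+\sum_{m\in A,\ m\geq k}\frac1{m+1},$$
valid for all $k$ and all $n\geq1$. Each inclusion is a Kat\v{e}tov reduction,
and hence a gamified one.

By Theorem~\ref{thm:transfer}, strictness need only be checked for $\lk$.
Observation~\ref{obs:summable}(ii) gives $\Sum_S\not\lk\Fin$. It remains to
recall the known fact (cf.\ \cite{Hru17}) that $\Denz$ is not Kat\v{e}tov below
any summable ideal. Let $w$ be the weight of such an ideal, and let
$f\colon\w\to\w$. Choose $R_0\supseteq R_1\supseteq\cdots$, where $R_k$ is a
residue class modulo $2^k$ with $w(f^{-1}[R_k])=\infty$. Choose finite sets
$F_k\subseteq f^{-1}[R_k]$ with $w(F_k)\geq k$. Then $E:=\bigcup_kf[F_k]$ is
almost contained in every $R_k$, so $E\in\Denz$. However,
$w(f^{-1}[E])=\infty$.
\end{proof}

The last assertion of the theorem settles a question from
\cite[Problem~6]{KN26a}, recorded as open in \cite[\S2]{KN26b}.

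\subsection{Ramsey and Hindman Ideals}
The Hindman ideal $\mathcal H$ consists of the sets that do not contain all
finite sums of distinct elements of any infinite set. The Ramsey ideal $\Ram$
consists of the graphs on $\w$ with no infinite clique; we move it to $\w$ along
a bijection. Filip\'ow, Kowitz and Kwela \cite[Theorem~1.1]{FKK23} proved that
$\Sum_{1/n}\not\lk\mathcal H$ and $\Sum_{1/n}\not\lk\Ram$.
Theorem~\ref{thm:transfer} upgrades both statements at once.

\begin{corollary}\label{cor:ramsey}
$\Sum_{1/n}\not\glt\mathcal H$ and $\Sum_{1/n}\not\glt\Ram$.\qed
\end{corollary}

\begin{discussion}
Corollary~\ref{cor:ramsey} is one half of each of
\cite[Theorems~B and~C]{KN26b}, where it is proved by repeating the classical
case analyses at every critical node. The other halves,
$\mathcal H\not\glt\Sum_{1/n}$ and $\Ram\not\glt\Sum_{1/n}$, do not have a
P-ideal on the left, and we do not reprove them.
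\end{discussion}

\section{Consequences for Computability Theory}\label{sec:comp}

By \cite[Theorem~A(iii)]{KN26a}, two ideals satisfy $\I\clt\J$ (through their
dual filters) exactly when Definition~\ref{def:order} admits a computable
witness. The closing problem of \cite{KN26b} asks whether the $\clt$-order has a
copy of $\Pw/\Fin$ between $\Fin$ and $\Denz$. It does.

\begin{theorem}
For all $P,Q\subseteq\w$, we have $\Fin\sclt\Sum_P\sclt\Denz$, and
$$P\subseteq^*Q\iff\Sum_P\clt\Sum_Q .$$
\end{theorem}

\begin{proof}
Every reduction asserted here comes from an inclusion of ideals
(Claim~\ref{claim:pos} and Theorem~\ref{thm:between}), and so has the computable
witness $p\mapsto p(0)$. Every non-reduction asserted here already holds for
$\glt$, by Theorems~\ref{thm:embed} and~\ref{thm:between}.
\end{proof}

Some hypothesis on $\I$ is needed in Theorem~\ref{thm:transfer}, because
$\Fin\otimes\Fin$ lies below $\Fin$ in the gamified order \cite{KN26a} but not
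in the classical one. This suggests a final question.

\begin{problem}
Which ideals $\I$ have the property that $\I\glt\J$ implies $\I\lk\J$ for every
ideal $\J$?
\end{problem}

\end{document}
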